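\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\sm}{\setminus}
\newcommand{\se}{\subseteq}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Vcal}{\mathcal{V}}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\title{\scshape Connected Borel Sets, Arcs and Infinite Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

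\maketitle

\begin{abstract}
We prove that every connected Borel subset of a finitely Suslinian continuum is arcwise connected. This was known for $G_\delta$ sets and for $F_\sigma$ sets. Among the hereditarily locally connected continua, no others have this property. It follows that the circles in such a Borel set give an infinite matroid, which takes a theorem of Bowler and Carmesin from locally finite graphs to spaces that need not have finite separators.

The proof uses the determinacy of games, and this cannot be avoided. Already for the Sierpi\'nski triangle the theorem is unprovable in Zermelo set theory, and its extension to analytic sets is equivalent to analytic determinacy.
\end{abstract}

\section{Introduction}

That the cycles of a finite graph form a matroid rests on a triviality: connected subgraphs are path-connected. Once circles are allowed to run through points at infinity, this triviality becomes the main difficulty. Georgakopoulos \cite{Geo} used the Axiom of Choice to find a locally finite graph $G$ whose end-compactification $|G|$ has a connected subset that is not path-connected. Bowler and Carmesin \cite{BC}, answering a question arising from work of Diestel and Pott \cite{DP}, observed that this example gives a set of ends whose circles do not induce a matroid. They went on to prove that every \emph{Borel} set of ends does induce one. In topological terms, their theorem joins any two vertices by an arc whenever they lie in the same component of a subspace made up of the vertices, some of the edges and a Borel set of ends.

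Their proof plays a game along a tree of finite separations of $G$, and finiteness is essential to it. However, graphic matroids in general live on graph-like spaces \cite{BCC}, which need not have finite separations, and Thomassen and Vella \cite{TV} have proposed the hereditarily locally connected spaces as a setting for topological graph theory. So one would like to know how far the phenomenon extends.

The topological side of this problem is much older than the matroidal one. A \emph{continuum} is a compact connected metric space with more than one point. It is \emph{regular} if it has a base of open sets with finite boundaries. It is \emph{finitely Suslinian} if for each $\varepsilon>0$ every family of disjoint subcontinua of diameter at least $\varepsilon$ is finite. It is \emph{hereditarily locally connected} if all its subcontinua are locally connected. Each of these properties implies the next, and neither implication can be reversed, although the last two properties agree in the plane \cite{Gehman}. The spaces $|G|$, for connected locally finite $G$, are regular, and so is the Sierpi\'nski triangle.

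In 1927 Knaster and Kuratowski \cite{KK} used the Axiom of Choice to construct a connected subset of the Sierpi\'nski triangle that includes no arc. The continua in which \emph{all} connected subsets are arcwise connected were later characterised by Tymchatyn \cite{Tym75,Tym76}; they form a proper subclass of the regular ones. In the positive direction, connected $G_\delta$ subsets of hereditarily locally connected continua are arcwise connected, by the theorem of Mazurkiewicz, Moore and Menger. Grispolakis, Lelek and Tymchatyn \cite{GLT} proved in 1976 that connected $F_\sigma$ subsets of finitely Suslinian continua are arcwise connected. Apart from \cite{BC}, we know of no result that goes further up the Borel hierarchy.

\begin{que}\label{que}
In which hereditarily locally connected continua is every connected Borel set arcwise connected?
\end{que}

Our main result is that these are exactly the finitely Suslinian ones. With local connectedness built into the conclusion, the answer reads as follows.

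\begin{thm}\label{main}
A continuum $X$ is finitely Suslinian if and only if every connected Borel subset of $X$ is arcwise connected and locally arcwise connected.
\end{thm}

In particular, the conclusion holds in every hereditarily locally connected continuum in the plane. We also obtain a dichotomy.

\begin{cor}\label{dichotomy}
A nonempty Borel subset of a finitely Suslinian continuum either includes an arc or is zero-dimensional.
\end{cor}

The idea of bringing in determinacy comes from \cite{BC}, and we keep the names Sarah and Colin for the players. For a set $\Psi\se X$ and two points $a,b\in \Psi$ we define a \emph{separation game}. Colin tries to colour $\Psi$ continuously, on finer and finer nets, so that $a$ and $b$ get different colours. Sarah follows the places where the two colours meet, and wins if she is led to a point of $\Psi$.

\begin{thm}\label{game}
Let $X$ be a finitely Suslinian continuum, let $\Psi\se X$ be arbitrary, and let $a,b\in\Psi$ be distinct. In the separation game,
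\begin{enumerate}
\item Colin has a winning strategy if and only if $a$ and $b$ lie in different components of $\Psi$;
\item Sarah has a winning strategy if and only if $\Psi$ includes an arc from $a$ to $b$.
\end{enumerate}
\end{thm}

The hard part is to extract an arc from a strategy for Sarah. Each of her moves suggests that some two points of different colours can be joined, but does not say which two. When the nets are finite, as they can be in a regular continuum, the ambiguity can be resolved by a finiteness argument like that of \cite[Section 8]{BC}. When they are infinite, every candidate pair may eventually be refuted. We deal with this by refining, transfinitely often, a system of decompositions indexed by the plays of her strategy. The main point is that if all candidates disappeared at a limit step, then Colin could defeat the strategy.

Next we return to matroids. An \emph{edge} of $X$ is an open subset of $X$ that is an arc without its two endpoints. Let $E$ be a set of disjoint edges, and let $\Psi\se X$ include their closures. The \emph{vertices} are the points of $\Psi$ that lie in no member of $E$. A \emph{cut} consists of those members of $E$ that have exactly one endpoint in a given clopen subset of the space of vertices. Matroids are meant in the sense of \cite{axioms}, and a matroid is \emph{tame} if its circuits meet its cocircuits in finite sets.

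\begin{thm}\label{matroid}
If $X$ is finitely Suslinian and $\Psi$ is Borel, then the minimal nonempty edge sets of circles in $\Psi$ and the minimal nonempty cuts are the circuits and the cocircuits of a tame matroid on $E$.
\end{thm}

The case $X=|G|$ is \cite[Corollary 1.3]{BC}.

Finally, there is a reason why the classical methods did not reach the Borel sets. By a theorem of Friedman \cite{Friedman}, Borel determinacy cannot be proved in Zermelo set theory with choice, ZC.

\begin{thm}\label{strength}
Let $\Delta$ be the Sierpi\'nski triangle.
\begin{enumerate}
\item In ZC, the statement that all connected Borel subsets of $\Delta$ are arcwise connected implies Borel determinacy. So it is not provable in ZC.
\item In ZFC, the following are equivalent: analytic determinacy; all connected analytic subsets of finitely Suslinian continua are arcwise connected; all connected analytic subsets of $\Delta$ are arcwise connected.
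\end{enumerate}
\end{thm}

Thus the analytic version of Theorem \ref{main} holds if and only if every real has a sharp \cite{Martin70,Harrington}.

Section \ref{prelims} collects the topological tools. In Section \ref{sec:chains} we study chains, which serve as approximations to arcs. The separation game is introduced in Section \ref{sec:game}, where we prove the easier parts of Theorem \ref{game}. Section \ref{sec:arc} contains the hard part and the proof of Theorem \ref{main}. Theorems \ref{matroid} and \ref{strength} are proved in Sections \ref{sec:matroids} and \ref{sec:strength}.

\section{Preliminaries}\label{prelims}

We scale the metric $d$ of a continuum $X$ so that $\diam X\le 1$. The open ball of radius $r$ about $x$ is $O_r(x)$, and $\overline A$ is the closure of $A$ in $X$. A family of sets is \emph{null} if for each $\varepsilon>0$ only finitely many of its members have diameter at least $\varepsilon$. So only countably many members of a null family have more than one point.

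We use the following classical facts. The first three can be found in \cite[Chapter V]{Whyburn}, and the last two in \cite{Kuratowski}.

\begin{thm}\label{classical}
Let $X$ be a continuum.
\begin{enumerate}
\item[(a)] $X$ is hereditarily locally connected if and only if no subcontinuum $K$ is the Hausdorff limit of a sequence of pairwise disjoint subcontinua that are disjoint from $K$.
\item[(b)] If $X$ is hereditarily locally connected, then every connected subset of $X$ is locally connected.
\item[(c)] If $X$ is hereditarily locally connected, then it has a base of open sets with countable boundaries.
\item[(d)] (Mazurkiewicz, Moore, Menger) Every connected, locally connected $G_\delta$ subset of $X$ is arcwise connected.
\item[(e)] (Sierpi\'nski) $X$ has no partition into at least two and at most countably many nonempty closed sets.
\end{enumerate}
\end{thm}

We also use Martin's theorem \cite{Martin75} in its general form \cite[Section 20]{Kechris}: a game of length $\omega$ with an arbitrary set of moves is determined if its payoff set is Borel in the product of the discrete topologies. In our games a player who has no legal move loses.

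\emph{From now on $X$ is a finitely Suslinian continuum, unless we say otherwise.} By (a), it is hereditarily locally connected. The three lemmas of this section belong to the circle of ideas of \cite{Whyburn,GLT}. We claim no novelty for them, but give proofs in the form we need.

\begin{lem}\label{null}
A family of connected subsets of $X$, none of which meets the closure of another, is null. In particular, a family of disjoint connected sets is null if they are all open in $X$, or all closed in some subspace of $X$.
\end{lem}

\begin{proof}
Suppose that $K_1,K_2,\ldots$ are distinct members of diameter at least $\varepsilon$. The sets $G_i=\overline{K_i}\sm\bigcup_{j\ne i}\overline{K_j}$ are disjoint $G_\delta$ sets. They are connected because $K_i\se G_i\se\overline{K_i}$. By Theorem \ref{classical}(b) and (d), each includes an arc of diameter at least $\varepsilon/2$. This is impossible in a finitely Suslinian continuum.
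\end{proof}

\begin{dfn}
A \emph{decomposition} of a set $Y\se X$ is a partition of $Y$ into connected sets that are closed in $Y$. These sets are its \emph{classes}.
\end{dfn}

For example, the components of $Y$ form a decomposition. Every decomposition is null by Lemma \ref{null}.

\begin{lem}\label{decomp}
Let $\Pcal$ be a decomposition of $Y\se X$.
\begin{enumerate}
\item[(a)] If $F$ is closed in $Y$, then so is the union of the classes meeting $F$.
\item[(b)] Let $R$ and $B$ be closed in $Y$, with no class meeting both, and let $Z\se X$ be countable. Then some continuous $f\colon Y\to\Rbb$ is constant on each class, negative on $R$, positive on $B$ and nowhere zero on $Y\cap Z$.
\item[(c)] A connected subset of $Y$ that meets only countably many classes meets at most one.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), let $y_n\to y\in Y$, where $y_n$ lies in a class $K_n$ meeting $F$. If some class occurs infinitely often among the $K_n$, then it contains $y$. Otherwise $\diam K_n\to0$, and so $y\in F$.

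For (b), note that the quotient map $Y\to Y/\Pcal$ is closed by (a). Hence $Y/\Pcal$ is normal, and the images of $R$ and $B$ are disjoint closed sets. Urysohn's Lemma gives a continuous $g\colon Y\to[0,1]$ that is constant on each class, $0$ on $R$ and $1$ on $B$. Take $f=g-t$ for any $t\in(0,1)\sm g(Y\cap Z)$.

For (c), suppose that the set meets two classes, and apply (b) to these. Then $f$ takes both signs on a connected set, but only countably many values, which is absurd.
\end{proof}

\begin{lem}\label{clopen}
Let $Y\se X$, and let $R$ and $B$ be closed in $Y$. If no component of $Y$ meets both $R$ and $B$, then some clopen subset of $Y$ includes $R$ and misses $B$.
\end{lem}

\begin{proof}
For $x\in Y$, let $Q(x)$ be the intersection of all clopen subsets of $Y$ containing $x$. We first show:
\begin{itemize}
\item[$(*)$] If $F$ is closed in $Y$ and misses $Q(x)$, then some clopen subset of $Y$ includes $F$ and misses $x$.
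\end{itemize}
Cover $F$ by countably many nonempty clopen subsets $U_n$ of $Y$ that miss $x$. The open sets $V_n=\{z\in X\mid d(z,U_n)<d(z,Y\sm U_n)\}$ satisfy $V_n\cap Y=\overline{V_n}\cap Y=U_n$. So the open sets $V_n\sm\bigcup_{m<n}\overline{V_m}$ are disjoint, cover $F$, miss $x$, and have boundaries that miss $Y$. As $X$ is locally connected, their components are open and also have boundaries that miss $Y$. Let $W$ be the union of those components that meet $F$. These form a null family by Lemma \ref{null}. So a point of $Y\cap\overline W$ lies in the closure of one of them or in $F$, and in either case it lies in $W$. Thus $W\cap Y$ is as required in $(*)$.

Next we show that $Q(x)$ is connected. Suppose that it is the disjoint union of closed sets $Q_1\ni x$ and $Q_2\neq\varnothing$. Choose $H\supseteq Q_1$ open in $Y$ whose closure misses $Q_2$. By $(*)$, some clopen set $U$ includes the boundary of $H$ in $Y$ and misses $x$. Then $H\sm U$ is clopen, contains $x$ and misses $Q_2$, a contradiction.

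So each $Q(x)$ misses $R$ or misses $B$. By $(*)$, each point of $Y$ has a clopen neighbourhood missing $R$ or missing $B$. Take a countable cover of $Y$ by such sets and make it disjoint. The union of its members that meet $R$ is the desired set.
\end{proof}

\section{Chains}\label{sec:chains}

In this section we fix a set $Y\se X$ and a family $\Fcal$ of connected sets that are closed in $Y$.

\begin{dfn}
The \emph{join} $\bigvee\Fcal$ is the finest partition of $Y$ into sets closed in $Y$ such that each member of $\Fcal$ lies within one class.
\end{dfn}

The join exists, because the common refinement of all such partitions is one of them. It is a decomposition, because splitting its classes into components gives another such partition. Our aim is to show that two points in the same class of $\bigvee\Fcal$ are joined by something that looks like a path, except that it may jump within members of $\Fcal$.

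\begin{dfn}
A \emph{link} is a connected subset of a member of $\Fcal$ that is closed in $Y$. A \emph{chain} from $x$ to $y$ consists of
\begin{itemize}
\item a closed set $N\se[0,1]$ containing $0$ and $1$;
\item a continuous map $\gamma\colon N\to Y$ with $\gamma(0)=x$ and $\gamma(1)=y$;
\item for each \emph{gap} $I$ of $N$, that is, each component of $[0,1]\sm N$, a link $C_I$ containing the images of both endpoints of $I$,
\end{itemize}
such that the indexed family of the $C_I$ is null. Its \emph{trace} is $\gamma(N)\cup\bigcup_I C_I$.
\end{dfn}

A trace is closed in $Y$, since $\gamma(N)$ is compact and the links are null. It is connected, since a clopen partition of it would induce one of $[0,1]$, in which each gap goes with its endpoints.

Chains can be reversed, concatenated, and cut off at any positive parameter in $N$. If we have chains from $x_n$ to $x_{n+1}$ for all $n$, and their traces converge to a point $p\in Y$, then their concatenation together with $p$ is a chain ending at $p$.

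We can also make all links of a chain have diameter less than a given $\varepsilon$, without enlarging its trace. Indeed, only finitely many links are too large, and each of these is locally connected by Theorem \ref{classical}(b). So it is covered by connected relatively open sets of diameter less than $\varepsilon$, and it can be replaced by a finite sequence of closures of these in $Y$.

For an open set $U\se X$ and $x,y\in Y\cap U$, we write $x\sim_U y$ if some chain from $x$ to $y$ has its trace in $U$. This is an equivalence relation. The trace of such a chain lies within one class, so the classes are connected.

\begin{lem}\label{bump}
If $y\sim_U x$ and $d(x,y)\ge r>0$, then some chain starting at $y$ has a trace that is included in $U\cap O_r(y)$ and has diameter at least $r/2$.
\end{lem}

\begin{proof}
Take a chain in $U$ from $y$ to $x$ whose links have diameter less than $r/4$. Cut it off at the least $t\in N$ with $d(y,\gamma(t))\ge r/2$.
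\end{proof}

\begin{lem}\label{closed}
The classes of $\sim_U$ form a decomposition of $Y\cap U$.
\end{lem}

\begin{proof}
Suppose that $p\in Y\cap U$ lies in the closure of a class $M$ but not in $M$. We construct open sets $U=U_0\supseteq U_1\supseteq\cdots$ shrinking to $p$, and sets $M=M_0\supseteq M_1\supseteq\cdots$, such that $M_n$ is a class of $\sim_{U_n}$ with $p$ in its closure.

Given $M_n$, pick $x_n\in M_n$. Choose $0<r<2^{-n}$ so that $U_{n+1}=O_{2r}(p)$ is included in $U_n$ and does not contain $x_n$. Every $y\in M_n\cap O_r(p)$ has distance at least $r$ from $x_n$. So by Lemma \ref{bump}, its class under $\sim_{U_{n+1}}$ includes a trace of diameter at least $r/2$. Traces in different classes are disjoint, connected and closed in $Y$. Hence by Lemma \ref{null} only finitely many classes of $\sim_{U_{n+1}}$ meet $M_n\cap O_r(p)$. One of them has $p$ in its closure, and we take it as $M_{n+1}$.

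Now $x_n\sim_{U_n}x_{n+1}$ for all $n$. Concatenating chains that witness this gives $x_0\sim_U p$, a contradiction.
\end{proof}

\begin{lem}\label{local}
Let $C$ be a connected subset of a class of $\bigvee\Fcal$, and let $U\supseteq C$ be open in $X$. Then $x\sim_U y$ for all $x,y\in C$.
\end{lem}

\begin{proof}
We may assume that $C$ has more than one point. The classes of $\sim_X$ are closed in $Y$ by Lemma \ref{closed}, and each member of $\Fcal$ lies within one of them. So $C$ lies within one of them too. By Lemma \ref{bump}, applied to $\sim_X$ with $r$ small, every point of $C$ lies in a class of $\sim_U$ with more than one point. By Lemmas \ref{closed} and \ref{null} there are only countably many such classes. Now apply Lemma \ref{decomp}(c).
\end{proof}

\section{The separation game}\label{sec:game}

Fix $\Psi\se X$ and distinct points $a,b\in\Psi$. By Theorem \ref{classical}(c), for each $n\ge1$ there is a finite cover $\Vcal_n$ of $X$ by open sets of diameter at most $2^{-n}$ with countable boundaries. For $n\geq 0$, let $Z_n$ consist of $a$, $b$ and the boundary points of all members of $\Vcal_1\cup\dots\cup\Vcal_n$. Each $Z_n$ is countable and closed, and $Z_0=\{a,b\}$. Let $Z=\bigcup_nZ_n$.

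Call two points of $X\sm Z_n$ equivalent if they lie in the same members of $\Vcal_1\cup\dots\cup\Vcal_n$. The equivalence classes are the \emph{$n$-cells}; we regard $n$ as part of the cell. There are finitely many $n$-cells, and they are disjoint open sets of diameter at most $2^{-n}$. Their closures cover $X$, since nonempty open subsets of $X$ are uncountable. A point outside $Z_n$ lies in the closure of only one $n$-cell. Each $(n+1)$-cell is included in a unique $n$-cell, of which it is a \emph{child}.

For an $n$-cell $W$ we put $Y_W=\Psi\cap\overline W$. A \emph{colouring} of $W$ is a continuous map $Z_n\cap Y_W\to\{-1,1\}$. We call $-1$ \emph{red} and $1$ \emph{blue}.

\begin{dfn}
The \emph{separation game} $\Gcal(\Psi,a,b)$ is played in rounds. After $n$ rounds the \emph{position} is an $n$-cell $W$ with a colouring $c$ that uses both colours. The initial position is the $0$-cell, with $a$ red and $b$ blue.

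In the next round, Colin extends $c$ to a continuous map $c'\colon Z_{n+1}\cap Y_W\to\{-1,1\}$. Then Sarah chooses a child $W'$ of $W$ such that $c'$ uses both colours on $Z_{n+1}\cap Y_{W'}$. The new position is $W'$ with this restriction of $c'$.

In an infinite play, the closures of the chosen cells have a single common point, the \emph{limit point} of the play. Sarah wins if it lies in $\Psi$, and Colin wins otherwise.
\end{dfn}

The limit point depends continuously on the play. So if $\Psi$ is Borel, then the game is determined.

\begin{lem}\label{colin}
Colin has a winning strategy if and only if $a$ and $b$ lie in different components of $\Psi$.
\end{lem}

\begin{proof}
If they lie in different components, then Lemma \ref{clopen} gives a continuous $g\colon\Psi\to\{-1,1\}$ with $g(a)=-1$ and $g(b)=1$. Let Colin always play restrictions of $g$. The limit point of an infinite play is then a limit of points of either colour, so it is not in $\Psi$.

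Conversely, let $\tau$ be a winning strategy. We recursively give each cell $W$ a colouring $c_W$, starting from the initial position. We call $W$ \emph{live} if $c_W$ uses both colours. Otherwise $W$ is \emph{settled}, and we give it a \emph{value} in $\{-1,1\}$ with which $c_W$ agrees on its (possibly empty) domain. If $W$ is live, then $(W,c_W)$ will be the position after a unique play according to $\tau$, and the children of $W$ receive the restrictions of the next move of $\tau$. If $W$ is settled, then its children inherit its value and are coloured with it.

The colourings of any two $n$-cells agree at every point $z$ where both are defined. This follows by induction on $n$: if $z\in Z_{n-1}$, then both colours are inherited, and otherwise the two cells are children of the same cell.

Let $p\in\Psi$. The live cells with $p$ in their closure form a finitely branching tree, and an infinite branch would be a play according to $\tau$ won by Sarah. So by K\"onig's Infinity Lemma, for some $n$ all the $n$-cells with $p$ in their closure are settled. They have the same value, for if there is more than one of them, then $p\in Z_n$ is in the domain of all their colourings. This value $g(p)$ does not change if we increase $n$. Points sufficiently close to $p$ lie in the closure of no further $n$-cell, so $g$ is locally constant on $\Psi$. Finally, $g(a)=-1$ and $g(b)=1$.
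\end{proof}

\begin{lem}\label{easy}
If $\Psi$ includes an arc from $a$ to $b$, then Sarah has a winning strategy.
\end{lem}

\begin{proof}
In each position $(W,c)$, Sarah keeps a subarc $L\se Y_W$ of the given arc that runs from a red to a blue point. Suppose Colin colours $Z_{n+1}\cap Y_W$. The two colour classes on $L$ are compact. So there is a first blue point $y$ on $L$, and a last red point $x$ before $y$. The interior of the subarc from $x$ to $y$ misses $Z_{n+1}$, and hence lies in a single child of $W$. Sarah chooses this child and keeps this subarc. The limit point lies on the given arc.
\end{proof}

\section{From a winning strategy to an arc}\label{sec:arc}

To complete the proof of Theorem \ref{game}, we need the following.

\begin{prop}\label{sarah}
If Sarah has a winning strategy in $\Gcal(\Psi,a,b)$, then $\Psi$ includes an arc from $a$ to $b$.
\end{prop}

Fix a winning strategy $\sigma$. A \emph{stage} is a play according to $\sigma$ consisting of finitely many complete rounds. Each move of Colin at a stage $s$, together with the reply of $\sigma$, leads to a \emph{successor} of $s$. If $(W,c)$ is the position at $s$, we write $Y_s=Y_W$, and we write $R_s$ and $B_s$ for the sets of red and blue points of $c$. These two sets are nonempty, disjoint and closed in $Y_s$. A set is \emph{mixed at $s$} if it meets both of them. An infinite sequence of successive stages has its limit point in $\Psi$, and hence in $Y_s$ for each of its terms $s$.

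We shall use $\sigma$ only through this last fact and the next lemma. A \emph{guide} at $s$ is a continuous map $f\colon Y_s\to\Rbb$ that is negative on $R_s$, positive on $B_s$ and nowhere zero on $Z\cap Y_s$.

\begin{lem}\label{guide}
Let $f$ be a guide at $s$. Then there are successive stages $s=s_0,s_1,\ldots$ such that $f$ is negative on each $R_{s_n}$ and positive on each $B_{s_n}$. Their limit point $p\in Y_s$ satisfies $f(p)=0$.
\end{lem}

\begin{proof}
From $s$ on, let Colin colour every point with the sign of $f$. These moves are legal. Both the sets $R_{s_n}$ and the sets $B_{s_n}$ converge to $p$, so $f(p)=0$.
\end{proof}

\begin{dfn}
A \emph{scheme} $\Pcal$ assigns to each stage $s$ a decomposition $\Pcal(s)$ of $Y_s$ such that the following hold.
\begin{itemize}
\item[(S1)] If $t$ is a successor of $s$, then each class of $\Pcal(t)$ lies within a class of $\Pcal(s)$.
\item[(S2)] Some class of $\Pcal(s)$ is mixed at $s$.
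\end{itemize}
Let $\Pcal'(s)$ be the join, taken in $Y_s$, of the family of all classes of $\Pcal(t)$ for all successors $t$ of $s$. The scheme is \emph{stable} if $\Pcal'(s)=\Pcal(s)$ for all $s$.
\end{dfn}

\begin{lem}\label{stable}
There is a stable scheme.
\end{lem}

We postpone the proof, and first turn a stable scheme into an arc.

\begin{proof}[Proof that Lemma \ref{stable} implies Proposition \ref{sarah}]
Let $\Pcal$ be stable. We construct closed sets $N_0\se N_1\se\dots\se[0,1]$ and continuous maps $\gamma_n\colon N_n\to\Psi$, each extending the previous one. To each gap $I$ of $N_n$ we assign a stage $s_I$ with $n$ rounds and a connected subset $C_I$ of a class of $\Pcal(s_I)$. We require that $C_I$ contains the images under $\gamma_n$ of both endpoints of $I$, and that for each $n$ the $C_I$ form a null family.

Let $N_0=\{0,1\}$, $\gamma_0(0)=a$ and $\gamma_0(1)=b$. To the only gap we assign the empty play and its mixed class, which contains $a$ and $b$.

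Now let $I$ be a gap of $N_n$. Let $U_I$ be the set of points whose distance from $C_I$ is less than the length of $I$. We apply Lemma \ref{local} with $Y=Y_{s_I}$, taking $\Fcal$ to be the family of classes at the successors of $s_I$. Since $\Pcal$ is stable, this gives a chain with trace in $U_I$ between the images of the endpoints of $I$. Reparametrise this chain on the closure of $I$. Adding all these chains to $N_n$ and $\gamma_n$ defines $N_{n+1}$ and $\gamma_{n+1}$. A gap $J\se I$ of $N_{n+1}$ is a gap of the chain for $I$. We let $C_J$ be its link, and $s_J$ a successor of $s_I$ such that $C_J$ lies within a class of $\Pcal(s_J)$. The sets $U_I$ form a null family. Hence $\gamma_{n+1}$ is continuous and the $C_J$ form a null family.

Define $\gamma\colon[0,1]\to\Psi$ as follows. If $t\in N_n$, let $\gamma(t)=\gamma_n(t)$. If $t$ is in no $N_n$, then it lies in a gap of every $N_n$. The stages assigned to these gaps are successive, and we let $\gamma(t)$ be their limit point, which is in $\Psi$.

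If $I$ is a gap of $N_n$, then $\gamma$ maps the closure of $I$ into $Y_{s_I}$, which has diameter at most $2^{-n}$. As $\gamma_n$ is continuous, the oscillation of $\gamma$ at any point is therefore at most $2\cdot2^{-n}$. This holds for all $n$, so $\gamma$ is a path from $a$ to $b$ in $\Psi$. Its image includes an arc from $a$ to $b$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{stable}]
We construct a scheme $\Pcal_\alpha$ for each ordinal $\alpha$, such that $\Pcal_\alpha(s)$ refines $\Pcal_\beta(s)$ whenever $\beta<\alpha$, and $\Pcal_{\alpha+1}=\Pcal_\alpha'$. There is only a set of schemes, so this decreasing sequence is eventually constant. Its eventual value is stable.

\emph{The first step.} Let $\Pcal_0(s)$ consist of the components of $Y_s$. Then (S1) is clear. If (S2) failed at $s$, then Lemma \ref{clopen} would give a guide at $s$ with values in $\{-1,1\}$, contrary to Lemma \ref{guide}.

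\emph{Successor steps.} Let $\Pcal_{\alpha+1}=\Pcal_\alpha'$. By (S1) for $\Pcal_\alpha$ and the definition of the join, $\Pcal_{\alpha+1}(s)$ refines $\Pcal_\alpha(s)$ for every $s$. If $t$ is a successor of $s$, then each class of $\Pcal_{\alpha+1}(t)$ lies within a class of $\Pcal_\alpha(t)$, and hence within a class of $\Pcal_{\alpha+1}(s)$. This is (S1).

Suppose that (S2) fails at $s$. By Lemma \ref{decomp}(b), there is a guide $f$ at $s$ that is constant on each class of $\Pcal_{\alpha+1}(s)$. Let $s_1$ be as in Lemma \ref{guide}, and let $K$ be a class of $\Pcal_\alpha(s_1)$ that is mixed at $s_1$. Then $f$ takes both signs on $K$. But $K$ lies within a class of $\Pcal_{\alpha+1}(s)$, a contradiction.

\emph{Limit steps.} Let $\lambda$ be a limit ordinal. The classes of the common refinement of the $\Pcal_\beta(s)$ with $\beta<\lambda$ are closed in $Y_s$. Let $\Pcal_\lambda(s)$ consist of their components. This is a decomposition, with the following property:
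\begin{itemize}
\item[$(\dagger)$] A connected set that lies within a class of $\Pcal_\beta(s)$ for each $\beta<\lambda$ lies within a class of $\Pcal_\lambda(s)$.
\end{itemize}
In particular, (S1) holds.

Suppose that (S2) fails at $s$. For $\beta<\lambda$, let $D_\beta$ be the union of the classes of $\Pcal_\beta(s)$ that are mixed at $s$. These sets decrease with $\beta$. By Lemma \ref{decomp}(a), each is the intersection of two closed subsets of $Y_s$, and so is closed in $Y_s$. Let $D=\bigcap_{\beta<\lambda}D_\beta$.

\begin{sublem}\label{sub}
There is a guide $f$ at $s$ that is nowhere zero on $D$ and that, for each $\beta<\lambda$, is constant on every class of $\Pcal_\beta(s)$ outside $D_\beta$.
\end{sublem}

Assume this for the moment, and take $s_0,s_1,\ldots$ and $p$ as in Lemma \ref{guide}. As $f(p)=0$, we have $p\notin D$, so $p\notin D_\beta$ for some $\beta<\lambda$. Since $D_\beta$ is closed in $Y_s$, there is some $n$ such that $Y_{s_n}$ misses $D_\beta$. Let $K$ be a class of $\Pcal_\beta(s_n)$ that is mixed at $s_n$, so that $f$ takes both signs on $K$. By repeated use of (S1), $K$ lies within a class of $\Pcal_\beta(s)$. This class is outside $D_\beta$, so $f$ is constant on it. This contradiction proves (S2).

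It remains to prove Sublemma \ref{sub}. A mixed class has more than one point, so each $D_\beta$ consists of countably many classes of $\Pcal_\beta(s)$. By Lemma \ref{decomp}(c) and $(\dagger)$, each component of $D$ lies within a class of $\Pcal_\lambda(s)$. So no component of $D$ is mixed at $s$. By Lemma \ref{clopen}, $D$ is the disjoint union of closed sets $D^-\supseteq D\cap R_s$ and $D^+\supseteq D\cap B_s$.

For $y\in D$, let $K(y)=\{y\}$. For $y\in Y_s\sm D$, let $\beta$ be least with $y\notin D_\beta$, and let $K(y)$ be the class of $y$ in $\Pcal_\beta(s)$. This class is not mixed at $s$, and it misses $D$. All its points share a class of $\Pcal_\delta(s)$ for every $\delta\le\beta$, so they all give the same $\beta$. Hence the sets $K(y)$ form a decomposition $\Qcal$ of $Y_s$. For each $\beta<\lambda$, every class of $\Pcal_\beta(s)$ outside $D_\beta$ lies within a class of $\Qcal$.

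The sets $R_s\cup D^-$ and $B_s\cup D^+$ are disjoint and closed in $Y_s$, and no class of $\Qcal$ meets both. Applying Lemma \ref{decomp}(b) to them gives the required $f$. This proves Sublemma \ref{sub} and with it Lemma \ref{stable}.
\end{proof}

Lemmas \ref{colin} and \ref{easy} and Proposition \ref{sarah} together give Theorem \ref{game}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be finitely Suslinian, and let $\Psi\se X$ be connected and Borel. For distinct $a,b\in\Psi$, the game $\Gcal(\Psi,a,b)$ is determined by Martin's theorem. By Theorem \ref{game}, Colin has no winning strategy, so Sarah has one, and $\Psi$ includes an arc from $a$ to $b$. Moreover, $\Psi$ is locally connected by Theorem \ref{classical}(b). Its connected open subsets are Borel, and so they are arcwise connected by what we have just shown.

For the converse, let $X$ be a continuum that is not finitely Suslinian. If it is not hereditarily locally connected, then some subcontinuum is not locally arcwise connected. Otherwise, take disjoint subcontinua $K_n$, with diameters bounded away from $0$, that converge to a continuum $K$. By Theorem \ref{classical}(a), we may assume that they all meet $K$. Let $Y=\bigcup_nK_n$. A nonempty clopen subset of $Y$ includes some $K_m$, so it is a neighbourhood in $Y$ of a point of $K$. Hence it includes all but finitely many of the $K_n$. Therefore $Y$ is a connected $F_\sigma$ set. By Theorem \ref{classical}(e), no arc in $Y$ meets two of the $K_n$.
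\end{proof}

The second half of this proof also shows that the answer to Question \ref{que} is as claimed.

\begin{proof}[Proof of Corollary \ref{dichotomy}]
The components of a Borel set $\Psi$ are closed in $\Psi$, and hence Borel. So if $\Psi$ includes no arc, then they are single points by Theorem \ref{main}. By Lemma \ref{clopen}, each point of $\Psi$ then has arbitrarily small clopen neighbourhoods.
\end{proof}

\section{Matroids from continua}\label{sec:matroids}

We use the following description of countable tame matroids.

\begin{thm}[{\cite[Theorem 1.4]{BC}}]\label{axioms}
Let $\Ccal$ and $\Dcal$ be families of subsets of a countable set $E$. Suppose that
\begin{itemize}
\item each intersection of a member of $\Ccal$ with a member of $\Dcal$ is finite and does not have size $1$;
\item whenever $E$ is the disjoint union of $P$, $Q$ and $\{e\}$, there is $C\in\Ccal$ with $e\in C\se P\cup\{e\}$ or $D\in\Dcal$ with $e\in D\se Q\cup\{e\}$.
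\end{itemize}
Then some matroid has the minimal nonempty members of $\Ccal$ as its circuits and those of $\Dcal$ as its cocircuits.
\end{thm}

\begin{proof}[Proof of Theorem \ref{matroid}]
The members of $E$ are disjoint open sets, so $E$ is countable and the endpoints of its members are vertices. A circle includes every edge that it meets. Let $\Ccal$ consist of the edge sets of the circles in $\Psi$, and let $\Dcal$ consist of the cuts.

Let $S$ be a circle in $\Psi$, and let $D$ be the cut given by a clopen set $U$ of vertices. The edges on $S$ form a null family. If infinitely many of them were in $D$, they would accumulate at a vertex on $S$. This vertex would be a limit both of vertices in $U$ and of vertices outside $U$, which is impossible. Now suppose that $e$ is the only edge on $S$ that is in $D$. Put each other edge on $S$ on the same side as its endpoints. As these edges are null, this splits the arc $S\sm e$ into two nonempty closed sets, which is also impossible.

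Next, let $E$ be the disjoint union of $P$, $Q$ and $\{e\}$. Let $Y$ be the Borel set obtained from $\Psi$ by removing $e$ and all edges in $Q$. If the endpoints of $e$ lie in the same component of $Y$, then Theorem \ref{main} joins them by an arc in $Y$. Together with $e$, this arc forms a circle with edge set in $P\cup\{e\}$. Otherwise, Lemma \ref{clopen} gives a clopen subset of $Y$ containing exactly one endpoint of $e$. Its vertices define a cut that contains $e$ and no edge of $P$.

So Theorem \ref{axioms} applies. The resulting matroid is tame by the first of its two conditions.
\end{proof}

If the set of vertices is totally disconnected, then every circle in $\Psi$ is the closure of its edges. In this case the circuits are precisely the edge sets of all the circles.

\begin{eg}
Take the unit segment in the plane. For every $n\ge1$, add the $2^n$ semicircles above it whose diameters are the intervals $[k2^{-n},(k+1)2^{-n}]$, and the $3^n$ semicircles below it whose diameters are the intervals $[k3^{-n},(k+1)3^{-n}]$. This is a classical example of a hereditarily locally connected plane continuum that is not regular \cite{Kuratowski}. In particular, it is finitely Suslinian. Arbitrarily small semicircles pass over or under each inner point of the segment, so no finite set separates $0$ from $1$.

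Let $E$ be the set of open semicircles, and obtain $\Psi$ by removing any dense Borel set of irrationals from the segment. By Theorem \ref{matroid}, the edge sets of the circles in $\Psi$ are the circuits of a tame matroid.
\end{eg}

\section{How much determinacy is needed?}\label{sec:strength}

We begin by placing a copy of an arbitrary game inside the Sierpi\'nski triangle $\Delta$. The construction is the tree of matroids $\mathcal T^{game}$ from \cite[Section 6]{BC}, drawn in $\Delta$.

A \emph{subtriangle} is any of the closed solid triangles that appear in the usual construction of $\Delta$. Its boundary lies in $\Delta$. Let $T$ be a subtriangle with two distinguished corners, its \emph{terminals}. They divide the boundary of $T$ into two arcs $L_0$ and $L_1$. Choose four disjoint small subtriangles $T_{ij}\se T$, for $i,j\in\{0,1\}$, that avoid the corners of $T$. We choose them so that $T_{ij}$ meets the boundary of $T$ in precisely one of its own sides, and so that this side lies in $L_i$. The endpoints of this side are the terminals of $T_{ij}$. Let $F(T)$ be what is left of the boundary of $T$ after removing the interiors of these four sides.

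Starting from the largest triangle, with terminals $a$ and $b$, and repeating this, we get a subtriangle $T_w$ for each $0$-$1$-sequence $w$ of finite even length. Let $F$ be the $\sigma$-compact set $\bigcup_wF(T_w)$. For $x\in\{0,1\}^{\Nbb}$, let $\varphi(x)$ be the common point of the $T_w$ with $w$ an initial segment of $x$. Then $\varphi$ embeds $\{0,1\}^{\Nbb}$ in $\Delta\sm F$.

For $A\se\{0,1\}^{\Nbb}$, put $\Psi_A=F\cup\varphi(A)$. Let $\Gcal(A)$ be the game in which two players alternately choose digits, and the first player wins if the resulting sequence lies in $A$.

\begin{lem}\label{coding}
If the component of $a$ in $\Psi_A$ is arcwise connected, then $\Gcal(A)$ is determined.
\end{lem}

\begin{proof}
The set $\Psi_A\cap T_w$ is the union of two closed strings, indexed by $i\in\{0,1\}$, which meet only in the terminals of $T_w$. String $i$ consists alternately of three arcs and the two sets $\Psi_A\cap T_{wij}$. Consecutive pieces share one terminal of the relevant $T_{wij}$, and other pieces are disjoint.

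Suppose first that $b$ lies in the component of $a$, so that there is an arc $L\se\Psi_A$ from $a$ to $b$. A subarc of $L$ in $T_w$ between the terminals of $T_w$ runs along one string $i$. So for both values of $j$ it has a subarc in $T_{wij}$ between the terminals of $T_{wij}$. Let the first player always choose this $i$. For the resulting sequence $x$ we get $\varphi(x)\in L$, and so $x\in A$.

Otherwise, Lemma \ref{clopen} gives a continuous $g\colon\Psi_A\to\{-1,1\}$ with $g(a)\ne g(b)$. If $g$ differs on the terminals of $T_w$, then for each $i$ there is some $j$ such that $g$ differs on the terminals of $T_{wij}$. Let the second player always choose such a $j$. Then $\varphi(x)$ is a limit of points with either value of $g$. So $\varphi(x)\notin\Psi_A$, and $x\notin A$.
\end{proof}

For the other direction we cannot use the separation game, because Colin has uncountably many moves in it. However, with Theorem \ref{main} in hand, a simpler game suffices.

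\begin{lem}\label{analytic}
Assume analytic determinacy. Then every connected analytic subset $\Psi$ of a finitely Suslinian continuum $X$ is arcwise connected.
\end{lem}

\begin{proof}
Let $a,b\in\Psi$ be distinct, and let $Z$ be the countable set from Section \ref{sec:game}. A connected set that misses $Z$ lies within an $n$-cell for every $n$. So $Z$ is dense in every arc of $X$.

Consider the following game. The position after $n$ rounds is a pair $(x,y)$ of points of $Z$, initially $(a,b)$. Sarah then plays a sequence $x=x_0,\dots,x_k=y$ in $Z$, with $k\ge2$, of diameter at most $2^{-n}$. Colin chooses one of the pairs $(x_{i-1},x_i)$ as the new position. In an infinite play the positions converge to a point, which depends continuously on the play, and Sarah wins if this point is in $\Psi$. There are only countably many moves and the payoff set is analytic, so the game is determined.

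Suppose that Colin has a winning strategy $\tau$. The set $A$ of limit points of infinite plays according to $\tau$ is analytic and misses $\Psi$. By Lusin's separation theorem \cite[Section 14]{Kechris}, some Borel set $\Psi'\supseteq\Psi$ misses $A$. By Theorem \ref{main}, the component of $\Psi'$ that includes $\Psi$ includes an arc $L$ from $a$ to $b$. As $Z$ is dense in $L$, Sarah can play so that the position after $n$ rounds is always the pair of endpoints of a subarc of $L$ of diameter at most $2^{-n}$. Playing like this against $\tau$ produces a point of $L\cap A$, a contradiction.

So Sarah has a winning strategy. Label the endpoints of $[0,1]$ with $a$ and $b$. Recursively, divide each interval labelled $(x,y)$ into $k$ equal intervals, labelled according to the sequence prescribed by her strategy. Each $t\in[0,1]$ lies in a nested sequence of these intervals. This sequence is a play according to her strategy, so it has a limit point $\gamma(t)\in\Psi$. The sequence is unique unless $t$ is a division point, in which case every choice gives the label of $t$. On an interval of the $n$th subdivision, $\gamma$ stays within $\sum_{m\ge n}2^{-m}$ of the labels of its endpoints. So $\gamma$ is a path from $a$ to $b$ in $\Psi$.
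\end{proof}

\begin{proof}[Proof of Theorem \ref{strength}]
If $A$ is Borel or analytic, then so are $\Psi_A$ and its components. By the usual coding, it is enough to prove Borel or analytic determinacy for games with moves in $\{0,1\}$. So by Lemma \ref{coding}, each of the two statements about $\Delta$ implies the corresponding determinacy. This argument makes no use of the Axiom of Replacement, which together with \cite{Friedman} gives (1). The remaining implications in (2) follow from Lemma \ref{analytic} and the fact that $\Delta$ is finitely Suslinian.
\end{proof}

\end{document}
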